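\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\caL}{{\mathcal{L}}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\jac}{\mathrm{Jac}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\odd}{\mathrm{odd}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{qst}[lma]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{rmr}[lma]{Remark}
\newtheorem{ntt}[lma]{Notation}
\newtheorem{dsc}[lma]{}

\begin{document}

\title{The genus 3 AGM without Prym varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Starting from a curve $C$ of genus 3 and a maximal isotropic flag
$L_1\subset L_2\subset L_3$ in $\jac(C)[2]$, Lehavi constructed a curve $C'$ with
$\jac(C')=\jac(C)/L_3$, under an explicit ramification hypothesis.
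We give a direct proof of his theorem. We write down the isogeny on the curve
$\Theta\cap(\Theta+\alpha)$, where $L_1=\langle\alpha\rangle$, as a sum of two
points. Evaluating this formula at four theta characteristics gives the kernel,
and differentiating it gives the isomorphism between the spaces of differentials.
The proof works in every characteristic other than 2.
\end{abstract}
\maketitle

%
\section{Introduction}
%
\begin{dsc}
One step of the arithmetic geometric mean replaces an elliptic curve by a
2-isogenous one. Richelot and Humbert found the corresponding step for curves of
genus 2 (see \cite{BM}). In genus 3 the problem is the following.
\end{dsc}
\begin{qst}
Let $C$ be a curve of genus 3 and let $L\subset\jac(C)[2]$ be maximal isotropic
for the Weil pairing. How does one construct a curve $C'$ with Jacobian
$\jac(C)/L$, and how does the isogeny act on differentials?
\end{qst}
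\begin{dsc}
Donagi and Livn\'e \cite{DL} gave the first construction of $C'$. Lehavi
\cite[Theorem 3.2]{L1} gave a symmetric one, through which the canonical systems
can be followed, and Lehavi and Ritzenthaler \cite{LR} developed it into formulas
and an integration algorithm. In \cite{L1} and \cite{LR} the two Jacobians are
linked by a chain of Prym varieties. This requires four tools:
\begin{itemize}
\item Recillas's theorem on the Prym variety of a trigonal curve \cite{Re}.
\item Pantazis's duality theorem \cite{Pa}, applied to a nodal cover.
\item The behavior of Prym varieties of admissible covers under normalization
 \cite[Lemma 1]{DL}.
\item Monodromy over the moduli space, which identifies the kernels
 (see \cite{L2}, \cite{LR}).
\end{itemize}
We keep Lehavi's construction and prove his theorem without these tools. We define
maps between the two Jacobians in both directions. They compose to multiplication
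by 2 for the same reason that $(a,b)\mapsto(a+b,a-b)$ does when applied twice.
\end{dsc}
\begin{ntt}
All statements are geometric: the ground field $k$ is algebraically closed, and
$\mathrm{char}\,k\neq2$. We fix a smooth curve $C$ of genus 3, possibly
hyperelliptic, with Jacobian $J$, canonical class $K$ and theta divisor
$\Theta\subset\Pic^2(C)$. We also fix a maximal isotropic flag
\[
 \caL=\{\langle\alpha\rangle=L_1\subset L_2\subset L_3\}
\]
in $J[2]$. Objects attached to $C'$ carry a prime.
\end{ntt}
\begin{dsc}
The proof takes place in the diagram
\[
\xymatrix{
\Pic^2(C) & Z\ar@{_{(}->}[l]\ar[r]\ar[d] & Y\ar[d] & & Y'\ar[d] &
 Z'\ar[l]\ar[d]\ar@{^{(}->}[r] & \Pic^2(C')\\
 & F\ar[r] & E\ar[r]^{\tau} & \BP^1 & E'\ar[l]_{\tau'} & F'\ar[l]
}
\]
in which:
\begin{itemize}
\item $Z=\Theta\cap(\Theta+\alpha)$ and $Z'=\Theta'\cap(\Theta'+\alpha')$.
\item All the maps between curves are double covers.
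\item A point of $Y'$ is a pair of points of $Y$, and conversely.
\end{itemize}
To apply the isogeny to a point of $Z$, we project it to $Y$, regard the result as
a pair of points of $Y'$, lift the pair to $Z'$, and add.

Section \ref{Sback} proves what we need about $Z$, and Section \ref{Scon} proves the
main result, Theorem \ref{TAGM}. Sections \ref{SKCY} and \ref{SKYY} recover the
description of the canonical systems in \cite{L1} by taking tangent lines to $Z$.
\end{dsc}
\begin{dsc}
The diagram and the results are Lehavi's, apart from the admission of
characteristic 3 and of hyperelliptic $C$. Lemma \ref{LZ} and Proposition \ref{Pinv}
go back to Coble \cite{Co}, Recillas \cite{Re} and \cite{L2}. Lemma \ref{Lext} also
follows from Recillas's theorem and Masiewicki's universal property of Prym varieties
\cite{Ma}. We prove all three directly. Mapping a bigonal curve to a Prym variety by
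adding pairs of points is an idea of Pantazis \cite{Pa} and Barth \cite{Ba}. For
Abelian surfaces it is combined with a universal property in
\cite[Proposition 3.13]{La}. What we add is the lift of this sum to the Jacobian of
the genus 3 curve (Definition \ref{Ds}), and the resulting computation of the kernel
and of the tangent map.
\end{dsc}

%
\section{Technical Background}\label{Sback}
%
\begin{dsc}\label{Dfacts}
Besides basic curve theory, we use four standard facts.
\begin{itemize}
\item[(a)] A morphism from a smooth projective curve to an Abelian variety extends
additively to divisor classes, and gives a homomorphism on the Jacobian. Transposed
correspondences induce dual homomorphisms of Jacobians (see \cite[\S6]{Mi}).
\item[(b)] We have $\Theta^3=6$. A point $d\in\Theta$ is smooth if and only if
$h^0(d)=1$. The tangent plane at such a point is annihilated by the differential on
$C$ that vanishes on $d$ (see \cite{Ke}).
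\item[(c)] If two ample divisors on an Abelian threefold meet in a curve, then the
curve is connected. This follows from the Koszul complex, since $H^1$ and $H^2$ of
the inverse of an ample line bundle vanish (see \cite[\S16]{M1}).
\item[(d)] Theta characteristics $\theta$ correspond bijectively to the quadratic
forms on $J[2]$ whose polar form is the Weil pairing, by
$\kappa_\theta(x)=h^0(\theta+x)+h^0(\theta)\bmod2$. The Arf invariant of
$\kappa_\theta$ is the parity of $\theta$ (see \cite{M2}).
\end{itemize}
\end{dsc}
\begin{ntt}\label{NZ}
The scheme $Z=\Theta\cap(\Theta+\alpha)$ is a connected curve. Its dualizing sheaf
has degree $2\Theta^3=12$, so its arithmetic genus is 7. It carries the involutions
\[
 iz=z+\alpha,\qquad jz=K-z,\qquad \sigma=ij .
\]
Put $Y=Z/i$, $F=Z/j$ and $E=Z/\langle i,j\rangle$. We call $(C,\alpha)$ a
{\em smooth pair} if $Z$ is smooth. As $i$ has no fixed points, this is equivalent to
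the smoothness of $Y$.
\end{ntt}
\begin{lma}\label{LZ}
Let $(C,\alpha)$ be a smooth pair.
\begin{enumerate}
\item The pencil $|K+\alpha|$ has no base points, and the points of $Z$ are the
effective divisors of degree 2 contained in its members.
\item The involution $j$ has twelve fixed points $\theta_a,\theta_a+\alpha$,
$1\leq a\leq6$. They can be numbered so that
\[
\begin{aligned}
 L_2&=\langle\alpha,\theta_1-\theta_2\rangle,\\
 L_3&=\langle\alpha,\theta_3-\theta_4,\theta_5-\theta_6\rangle,\\
 L_2^\perp&=\langle L_3,\theta_3-\theta_5\rangle .
\end{aligned}
\]
\item The cover $F\to E$ is an \'etale cover of curves of genus 1, and
$Z=Y\times_EF$. The cover $Y\to E$ is branched exactly at the images $q_a$ of the
$\theta_a$.
\end{enumerate}
\end{lma}
\begin{proof}
(1) A base point $p$ would make $p+\alpha$ effective. The smooth connected curve $Z$
of genus 7 would then contain the curve $p+C$ of genus 3, which is impossible. A
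class $z$ lies on $Z$ when $z$ and $K+\alpha-z$ are effective. Such a class contains
only one effective divisor, because $\Theta$ is smooth along $Z$.

(2) Since $h^0=1$ on $Z$, the fixed points of $j$ are the theta characteristics
$\theta$ such that $\theta$ and $\theta+\alpha$ are odd. By \ref{Dfacts}(d) there is an
odd $\theta_1$ whose form $\kappa$ vanishes at $\alpha$. The fixed points are then the
$\theta_1+x$ with $x\in\alpha^\perp$ and $\kappa(x)=0$. The form $\kappa$ descends to a
nondegenerate form of Arf invariant 1 on the four dimensional space
$\alpha^\perp/\alpha$. There is only one such quadratic space. It consists of the even
subsets of $\{1,\dots,6\}$ modulo complements, with pairing $|S\cap T|$, and with
$\kappa(S)=|S|/2$ for $1\notin S$. Its zeros are $\emptyset$ and the five sets
$\{1,a\}$. This gives twelve fixed points, with $\theta_a-\theta_b$ corresponding to
$\{a,b\}$. The nonzero elements of $L_3/\alpha$ are three disjoint pairs. We renumber
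them as $\{1,2\},\{3,4\},\{5,6\}$, with the first in $L_2/\alpha$.

(3) The involution $\sigma$ exchanges $\Theta$ and $\Theta+\alpha$, and its derivative
is $-1$. At a fixed point on $Z$ the two divisors would be tangent, and $Z$ would be
singular. So $\sigma$, like $i$, acts freely. The assertions now follow from (2) and the
Riemann--Hurwitz formula.
\end{proof}
\begin{ntt}\label{Nuv}
For a smooth pair, write a general member of $|K+\alpha|$ as $p_1+p_2+p_3+p_4$, and put
$z_{ab}=p_a+p_b\in Z$. Thus $\sigma z_{12}=z_{34}$. The transposed correspondences
\[
 u:z_{12}\mapsto p_1+p_2,\qquad v:p_1\mapsto z_{12}+z_{13}+z_{14}
\]
induce dual homomorphisms $u:\jac(Z)\to J$ and $v:J\to\jac(Z)$. On divisors we have
$uv(p_1)=2p_1+\sum p_a$ and $vu(z_{12})=z_{12}-z_{34}+\sum_{a<b}z_{ab}$. Both sums are
fibers of maps to $\BP^1$. Hence, on the Jacobians,
\begin{equation}\label{Euv}
 uv=2,\qquad vu=1-\sigma .
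\end{equation}
In particular $u$ is surjective and $v$ has finite kernel.
\end{ntt}
\begin{lma}\label{Lext}
Let $(C,\alpha)$ be a smooth pair, and let $s:Z\to A$ be a morphism to an Abelian
variety with $s\circ\sigma=-s$. Then there is a homomorphism $\phi:J\to A$ such that
\[
 \phi(z-w)=s(z)-s(w)\qquad\text{for all }z,w\in Z.
\]
\end{lma}
\begin{proof}
Define $h:C\to A$ by $h(p_1)=s(z_{12})+s(z_{13})+s(z_{14})$, and extend it additively to
$\Pic(C)$. Since $s(z_{13})+s(z_{24})=s(z_{14})+s(z_{23})=0$, we have $h(z)=2s(z)$ on $Z$.
Fix $w\in Z$. The curve
\[
 \tilde Z=\{x\in J\mid w+2x\in Z\}
\]
is connected by \ref{Dfacts}(c). Twice the map $x\mapsto h(x)-s(w+2x)$ on $\tilde Z$ is
the constant $-h(w)$. So this map is itself constant, and evaluation at $0$ gives
\[
 h(x)=s(w+2x)-s(w)\qquad(x\in\tilde Z).
\]
As $J[2]\subset\tilde Z$, it follows that $h$ kills $J[2]$. Therefore $h(x)=\phi(2x)$ on
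$J$ for a homomorphism $\phi$, and the last display is the required identity.
\end{proof}
\begin{prp}\label{Pinv}
Let $E$ be a smooth curve of genus 1, let $Y\to E$ be a smooth double cover with six
branch points, and let $F\to E$ be a connected \'etale double cover. Then these covers
arise from a smooth pair $(C,\alpha)$ as in Notation \ref{NZ}.
\end{prp}
\begin{proof}
The curve $Z=Y\times_EF$ is smooth and connected, of genus 7. Let $i$ be the involution
of the factor $F$, and $j$ that of the factor $Y$. Then $j$ has twelve fixed points and
$\sigma=ij$ has none, so $X=Z/\sigma$ has genus 4. By the Castelnuovo--Severi inequality
a hyperelliptic double cover of $E$ has genus at most 3. Hence $X$ is not hyperelliptic,
and it has a map $g:X\to\BP^1$ of degree 3 (see \cite[IV.5.5.2]{Ha}). This map is
separable since $X$ is not rational.

{\em The curve $C$.} We follow Recillas's recipe. View a general fiber of $Z\to\BP^1$ as
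the vertices of an octahedron, with $\sigma$ the antipodal map. Color the faces
alternately black and white. Every vertex lies on two black faces. This identifies
vertices with pairs of black faces, and $\sigma$ with passage to the complementary pair.

Over the formal disc $\Delta$ at any $t\in\BP^1$ the \'etale cover $Z\to X$ splits:
$Z_\Delta=X_\Delta\sqcup X_\Delta$. The two copies give two opposite faces, one of each
color, that are defined over $\Delta$. So the double cover of $\BP^1$ formed by the colors
is \'etale, hence trivial. The black faces therefore form a smooth cover $C\to\BP^1$ of
degree 4. It is connected because its monodromy is transitive on pairs.

Let $*$ be the black face just found over $\Delta$. Each of the other black faces shares
one vertex with $*$, so $C_\Delta=\Delta\sqcup X_\Delta$. Thus the ramification divisor of
$C\to\BP^1$ has the same degree as that of $g$, namely 12, and $C$ has genus 3. The map
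$Z\to\Sym^2C$ sends the two points above $x\in g^{-1}(t)$ to $*+x$ and $g^*t-x$. So it is
a bijection onto the set of effective divisors of degree 2 contained in fibers, and it is
an immersion over the unramified fibers. Since $p_1+p_2\not\sim p_1+p_3$, the image is not
a $g^1_2$. Hence $Z$ is birational to its image in $\Pic^2(C)$.

{\em The involutions.} In $\Pic(C)$ we have $z+\sigma z=G$, the class of a fiber. The map
$n(z)=z+jz\in\Pic^4(C)$ factors through $F$, and $n(z)+n(iz)=2G$. On the other hand, $i$ is
a translation of $F$, so $n(z)-n(iz)$ is constant by \ref{Dfacts}(a). Thus $2n$ is constant,
and so $n$ is a constant $N$.

The fixed points of $j$ give twelve distinct divisors $2z$ in $|N|$. If $N\neq K$, then
$|N|$ is a pencil. Its fixed part is the common part of two of these divisors, so its moving
part has degree $2e$, with $e\in\{1,2\}$, and has twelve members divisible by 2. The
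Riemann--Hurwitz formula gives $4\geq-4e+12e$, which is false. So $N=K$. Putting
$\alpha=G-K$, we obtain $jz=K-z$ and $iz=z+\alpha$. The class $\alpha$ has order 2 because
$i$ does.

{\em Smoothness.} The fibers of $C\to\BP^1$ make up the whole pencil $|K+\alpha|$, so $Z$
maps birationally onto the support of $\Theta\cap(\Theta+\alpha)$. By \ref{Dfacts}(b), the
tangent planes to $\Theta$ and $\Theta+\alpha$ at a general $z$ correspond to the canonical
divisors $z+jz$ and $iz+\sigma z$. These are different, since $z$ is disjoint from $\sigma z$
and $z\neq iz$. So the complete intersection $\Theta\cap(\Theta+\alpha)$ is generically
reduced, hence reduced. Its arithmetic genus is 7, the genus of its normalization $Z$.
Therefore it is isomorphic to $Z$.
\end{proof}

%
\section{The construction}\label{Scon}
%
\begin{ntt}\label{Ngen}
For a smooth pair, number the $q_a$ as in Lemma \ref{LZ}. Let $\tau:E\to\BP^1$ be a double
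cover with $\tau(q_1)=\tau(q_2)=\infty$. Put $t_a=\tau(q_a)$ for $3\leq a\leq6$, and let
$t'_3,\dots,t'_6$ be the branch points of $\tau$. We say that the tower $Y\to E\to\BP^1$ is
{\em generic} if $Y$ is smooth and the nine points $\infty,t_a,t'_a$ are distinct. This is
the ramification hypothesis of \cite[Theorem 3.2]{L1}, and we assume it from now on.
\end{ntt}
\begin{dsc}\label{Dbig}
We recall the bigonal construction (see \cite{Pa}, \cite{Do}). View a general fiber of
$Y\to\BP^1$ as the vertices of a square, with $j$ the half turn. The edges are the divisors
$y_1+y_2$ that lie over a fiber of $\tau$. Let $Y'\to\BP^1$ be the smooth cover formed by
the edges, that is, the normalization of the curve of such divisors. The half turn acts on
$Y'$, with quotient $\tau':E'\to\BP^1$. The construction is symmetric, because a vertex is the
same thing as a pair of adjacent edges.

Passing from vertices to edges exchanges the two kinds of reflections of a square. In the
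symbols of \cite{Do} the ramification, which is tame, is therefore:
\[
\begin{array}{c|l|cc}
 \text{point}&\text{local monodromy}&Y/E&Y'/E'\\ \hline
 \infty&\text{half turn}&\subset\subset/=&\subset\subset/=\\
 t_3,\dots,t_6&\text{reflection fixing two vertices}&\subset=/=&\subset\subset/\subset\\
 t'_3,\dots,t'_6&\text{reflection fixing two edges}&\subset\subset/\subset&\subset=/=
\end{array}
\]
So $\tau'$ is branched exactly at the four $t_a$, and $E'$ has genus 1. The cover $Y'\to E'$
has six branch points: the two points $q'_1,q'_2$ over $\infty$, and one point $q'_a$ over
each $t'_a$.
\end{dsc}
\begin{ntt}\label{NF}
The three connected \'etale double covers of $E$ correspond to the three ways of pairing the
$t'_a$. We may thus number the $t'_a$ so that
\[
 k(F)=k(t,r_1,r_2),\qquad r_1^2=(t-t'_3)(t-t'_4),\quad r_2^2=(t-t'_5)(t-t'_6).
\]
Here $k(E)=k(t,r_1r_2)$, and $i$ changes the signs of $r_1$ and $r_2$. Define the \'etale
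double cover $F'\to E'$ by
\[
 k(F')=k(t,r'_1,r'_2),\qquad (r'_1)^2=(t-t_3)(t-t_4),\quad (r'_2)^2=(t-t_5)(t-t_6).
\]
Let $\rho$ be the involution of $F$ that changes the sign of $r_1$ alone, and define $\rho'$ on
$F'$ in the same way. They lift the involutions of $E$ and $E'$ over $\BP^1$.

Let $(C',\alpha')$ be the smooth pair that Proposition \ref{Pinv} attaches to $Y'\to E'$ and
$F'\to E'$. We write points of $Z=Y\times_EF$ as $(y,x)$, and similarly for $Z'$, whose
involutions we again call $i,j,\sigma$.
\end{ntt}
\begin{dfn}\label{Ds}
For a general edge $y_1+y_2\in Y'$ choose $x\in F$ with $(y_1,x)\in Z$, and put
\[
 s'(y_1+y_2)=(y_1,x)+(y_2,\rho x)-K\in J,
\]
the sum being taken in $\Pic(C)$. The other choice of $x$ adds $\alpha$ to both terms. The
order of $y_1,y_2$ does not matter, as $\rho^2=1$. So this is a rational map, and hence a
morphism $s':Y'\to J$. Symmetrically, if $y'_1,y'_2$ are the two edges at a vertex $y$, we
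define $s:Y\to J'$ by
\[
 s(y)=(y'_1,x')+(y'_2,\rho'x')-K' .
\]
We also regard $s$ and $s'$ as $i$-invariant maps on $Z$ and $Z'$.
\end{dfn}
\begin{thm}[Lehavi]\label{TAGM}
If the tower $Y\to E\to\BP^1$ is generic, then $C'$ is a smooth curve of genus 3, and there is
an isogeny $\phi:J\to J'$ with the following properties.
\begin{enumerate}
\item $\ker\phi=L_3$ and $\hat\phi\phi=2$. Thus $\jac(C')=\jac(C)/L_3$ as principally polarized
Abelian varieties.
\item $\phi(L_2^\perp)=\langle\alpha'\rangle$, that is, $\langle\alpha'\rangle=L_2^\perp/L_3$.
\item The covers attached to $(C',\alpha')$ are $Y'\to E'$ and $F'\to E'$.
\item Applied to $C'$ and the dual flag
$\phi(L_2^\perp)\subset\phi(L_1^\perp)\subset\phi(J[2])$, the construction gives back $C$.
\end{enumerate}
\end{thm}
\begin{proof}
The first assertion and (3) hold by Proposition \ref{Pinv}. Replacing $y$ by $jy$ applies
$j:z'\mapsto K'-z'$ to both terms of $s(y)$. So $s\circ\sigma=-s$, and likewise
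$s'\circ\sigma=-s'$. Lemma \ref{Lext} gives homomorphisms $\phi:J\to J'$ and $\phi':J'\to J$ with
\begin{equation}\label{Ephi}
 \phi(z-w)=s(z)-s(w),\qquad \phi'(z'-w')=s'(z')-s'(w').
\end{equation}

{\em Step 1: $\phi'\phi=2$.} Let $z=(y,x)$ be general, let $y_2$ be a vertex adjacent to $y$,
and put $z_2=(y_2,\rho x)$. The edges at $y$ are $y'_1=y+y_2$ and $y'_2=y+jy_2$, and
\[
 s'(y'_1)+s'(y'_2)=(z+z_2-K)+(z+jz_2-K)=2z-K .
\]
By \eqref{Ephi} and the definition of $s$, this gives $\phi'\phi(z-w)=2(z-w)$. These differences
generate $J$, since $u$ is surjective.

{\em Step 2: $\phi'=\hat\phi$.} Let $T$ be the correspondence that relates $z\in Z$ to
$z'\in Z'$ when their images in $Y$ and $Y'$ are an incident vertex and edge. For general $z$,
let $D_z$ be the divisor $(y'_1,x')+(y'_2,\rho'x')$ on $Z'$, for either choice of $x'$. Then
$T(z)=D_z+iD_z$. The divisor $D_z+jD_z$ is a fiber of the map from $Z'$ to the rational curve
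$F'/\rho'$. So the class $D=D_z-D_w\in\jac(Z')$ satisfies $jD=-D$. By \eqref{Euv} and
\eqref{Ephi},
\[
 v'\phi u(z-w)=v'u'D=(1-\sigma)D=(1+i)D=T(z-w).
\]
Thus $T$ induces $v'\phi u$. By symmetry its transpose induces $v\phi'u'$, and so
$v\hat\phi u'=v\phi'u'$. Since $u'$ is surjective and $v$ has finite kernel, $\hat\phi=\phi'$.
Step 1 now gives $(\deg\phi)^2=64$, so $\deg\phi=8$.

{\em Step 3: the kernel.} As $s$ is $i$-invariant, $\phi(\alpha)=0$. Let $3\leq a\leq6$, and
specialize the formula for $s$ to the point $y=jy$ over $q_a$. The two edges at $y$ become the
two points $y'_1=y+y_2$ and $y'_2=y+jy_2=jy'_1$ of $Y'$ over $t_a$. If $a=3,4$, then
$r'_1(x')=0$, so $\rho'x'=x'$. If $a=5,6$, then $r'_2(x')=0$, so $\rho'x'=ix'$. With
$z'=(y'_1,x')$ we obtain
\[
 s(\theta_a)=
 \begin{cases}
 z'+jz'-K'=0,& a=3,4,\\
 z'+\sigma z'-K'=\alpha',& a=5,6.
 \end{cases}
\]
Hence $\phi$ kills $\theta_3-\theta_4$ and $\theta_5-\theta_6$, and sends $\theta_3-\theta_5$ to
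$\alpha'$. Together with Lemma \ref{LZ}(2) and $\deg\phi=8$, this proves (1) and (2).

{\em Step 4: symmetry.} Let $\caL'$ be the flag that the numbering of the $q'_a$ defines by the
formulas of Lemma \ref{LZ}(2). Applying the construction to $(C',\caL')$ exchanges the primed and
unprimed covers. In particular $\ker\phi'=L'_3$ and $\phi'({L'_2}^\perp)=L_1$, and the resulting
curve is $C$ by Torelli's theorem. It remains to see that $\caL'$ is the dual flag. We have
$\phi(L_2^\perp)=L'_1$ by (2), and $\phi(J[2])\subset L'_3$ by Step 1. Since $\phi$ and $\phi'$ are
adjoint for the Weil pairings, we also have $\phi(L_1^\perp)\subset L'_2$. Comparing orders shows
that both inclusions are equalities.
\end{proof}
\begin{rmr}
Some hypothesis is needed in Theorem \ref{TAGM}. There are smooth plane quartics for which
$J/L_3$ is a polarized product of three elliptic curves (see \cite[\S4]{HLP}).
\end{rmr}

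%
\section{Analysis of $|K_C|$ and $|K_Y|$}\label{SKCY}
%
\begin{ntt}
We identify $H^0(C,\Omega_C)$ with the translation invariant forms on $\Pic^2(C)$, and $|K_C|^*$
with the plane of tangent directions of $J$. The restriction to $Z$ of such a form $\omega$ is
invariant under $i$ and changes sign under $j$. So it descends to an odd form $\omega_Y$ on $Y$.

Let $H$ be the square root of $\cO_E(q_1+\dots+q_6)$ that defines the cover $Y\to E$. The odd
part of the direct image of $\Omega_Y$ is $\Omega_E\otimes H\cong H$. Hence
$H^0(Y,\Omega_Y)_\odd\cong H^0(E,H)$ has dimension 3. It embeds $E$ as a plane cubic, on which
the $q_a$ are cut out by a unique conic $Q$.
\end{ntt}
\begin{thm}\label{Tgauss}
The map $\omega\mapsto\omega_Y$ is an isomorphism
\[
 H^0(C,\Omega_C)\cong H^0(Y,\Omega_Y)_\odd .
\]
The resulting embedding $E\subset|K_C|^*$ sends the image of $z\in Z$ to the direction of $T_zZ$.
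If $C$ is a plane quartic, this is the intersection point of the lines spanned by the divisors $z$
and $iz$. In particular $q_a$ is the intersection point of the bitangents $\theta_a$ and
$\theta_a+\alpha$.
\end{thm}
\begin{proof}
Restriction to $Z$ is the map $u^*$, which is injective because $v^*u^*=2$. Both spaces have
dimension 3. Since $Z\to Y$ is \'etale, $\omega_Y$ vanishes at the image of $z$ exactly when
$\omega$ annihilates $T_zZ$. Finally $T_zZ=T_z\Theta\cap T_z(\Theta+\alpha)$, and \ref{Dfacts}(b)
describes these two planes.
\end{proof}

%
\section{Analysis of $|K_Y|$ and $|K_{Y'}|$}\label{SKYY}
%
\begin{ntt}
Let $M$ be the smooth curve of incident pairs of a vertex and an edge, with its double covers
$\mu:M\to Y$ and $\mu':M\to Y'$. We identify the planes $|K_C|^*$ and $|K_{C'}|^*$ by the tangent
map $d\phi$. Since $\phi'\phi=2$, the map $d\phi'$ gives the same identification.

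The cover $\tau$ is the projection from a point $o$ of the cubic $E$. For $t\in\BP^1$ let $\ell_t$
be the line that cuts out $o+\tau^*t$ on $E$. Define $o'$ and $\ell'_t$ from $E'$ in the same way.
\end{ntt}
\begin{thm}\label{Tdiff}
The isomorphism $\phi^*:H^0(C',\Omega_{C'})\to H^0(C,\Omega_C)$ is given by
\[
 (\phi^*\omega')_Y=\mu_*{\mu'}^*(\omega'_{Y'}).
\]
In the common plane, $\ell_t=\ell'_t$ for all $t$, and $o=o'$. For $3\leq a\leq6$, the point $q_a$
is the ramification point of $\tau'$ over $t_a$, and $q'_a$ is the ramification point of $\tau$
over $t'_a$.
\end{thm}
\begin{proof}
Suppose that $Y\to\BP^1$ is unramified at the vertices adjacent to the image of $z\in Z$. This
holds for general $z$, and also for $z=\theta_3,\dots,\theta_6$. Then the adjacent vertices are
regular functions of $z$ on an \'etale neighborhood. So are the two edges, and their lifts
$z'_1,z'_2\in Z'$ in Definition \ref{Ds}. On this neighborhood \eqref{Ephi} reads
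\[
 \phi(z-w)=z'_1+z'_2+\text{constant}.
\]
Pulling back $\omega'$ gives the formula for $\phi^*$. Differentiating gives
\[
 d\phi(T_zZ)\subset T_{z'_1}Z'+T_{z'_2}Z' .
\]
By Theorem \ref{Tgauss}, for general $t$ both points of $\tau^{-1}(t)$ therefore lie on $\ell'_t$.
So $\ell_t=\ell'_t$ for general $t$, hence for all $t$, and the two pencils have the same center.
At $z=\theta_a$, both $z'_1$ and $z'_2$ lie over the ramification point of $\tau'$ above $t_a$. The
inclusion then says that this point is $q_a$. The assertion about $q'_a$ follows by symmetry.
\end{proof}
\begin{dsc}
We recover the recipe of \cite{L1} for drawing $E'$ and $Q'$ from $E$ and $Q$. The cubic $E'$
satisfies the following conditions:
\begin{itemize}
\item It contains the four ramification points of $\tau$.
\item It is tangent to $\ell_{t_a}$ at $q_a$, for $3\leq a\leq6$.
\end{itemize}
A second cubic satisfying them would meet the smooth cubic $E'$ with multiplicity at least
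$4+8>9$, so they determine $E'$. The conic $Q'$ is the one that cuts out on $E'$ the four
ramification points of $\tau$, together with $q'_1+q'_2=\ell_\infty\cdot E'-o$.
\end{dsc}

\end{document}
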